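\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Cb}{C_{\rm b}}
\newcommand{\OI}{{\mathcal O}_{\infty}}
\newcommand{\OT}{{\mathcal O}_{2}}
\newcommand{\st}[1]{\par\medskip{\bf #1}\ }
\newcommand{\pf}{\par\medskip{\em Proof:}\ }
\newcommand{\QED}{\ \rule{1.5mm}{3mm}\par\medskip}

\title{A Short Proof of the Classification Theorem for\\
Nuclear Purely Infinite Simple C$^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of the Kirchberg--Phillips theorem: every
$KK$-equivalence between stable separable nuclear purely infinite simple
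$C^*$-algebras is the class of an isomorphism. The unital version, and the
classification by $K$-theory under the Universal Coefficient Theorem, are
included.

We represent homomorphisms by projections in the asymptotic commutant of a
single Hilbert space representation. Existence and uniqueness of
homomorphisms then become the two halves of Cuntz's description of $K_0$ by
full properly infinite projections. The proof does not use Kirchberg's
embedding or tensor product theorems, a stable uniqueness theorem, or the
theory of absorbing extensions.
\end{abstract}

\section{Introduction}

A {\em Kirchberg algebra} is a separable nuclear purely infinite simple
$C^*$-algebra. We give a new proof of the following theorem of Kirchberg
\cite{Ki} and Phillips \cite{Ph}. Let $A$ and $B$ be unital Kirchberg
algebras, and let $\eta \in KK(A,B)$ be invertible. Then $\eta$ is the class
of an isomorphism $K \otimes A \to K \otimes B$. If $\eta$ carries $[1_A]$ to
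$[1_B]$, it is the class of an isomorphism $A \to B$. Consequently, Kirchberg
algebras satisfying the Universal Coefficient Theorem are classified by
$K$-theory, together with the class of the identity when there is one, and
every isomorphism of this invariant lifts. These are statements 4.2.1, 4.2.2,
and 4.2.4 of \cite{Ph}.

Here is the argument. Fix a representation $\pi$ of $A$ of infinite
multiplicity on a Hilbert space $H$, and let $K = K(H)$. Let $L(D)$ be the
algebra of bounded continuous paths in $K \otimes D$ which asymptotically
commute with $\pi(A)$, modulo the paths which tend to zero. We prove three
things.

(1) The functor $K_0(L(-))$ is split exact, stable, and homotopy invariant.
Homotopy invariance takes one index computation in the Toeplitz extension.

(2) If $D$ is unital and properly infinite, then $L(D)$ contains a full
properly infinite projection. It is written down from a quasicentral
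approximate identity, using nuclearity of $A$.

(3) The identity map of $A$ determines a projection $p \in L(A)$, and for
every unital $\ph : A \to D$ the projection $\ph(p)$ is full and properly
infinite. This comes from excising one pure state of $A$.

By (1) and the universal property of $KK$-theory, each $\eta \in KK(A,D)$
sends $[p]$ to an element of $K_0(L(D))$. If $[\ph] = [\psi]$, then $\ph(p)$
and $\psi(p)$ are therefore equivalent, by (3) and Cuntz's theorem. Such an
equivalence is an asymptotic unitary equivalence of $\ph$ and $\psi$. For an
arbitrary $\eta$, (2) and Cuntz's theorem represent the image of $[p]$ by a
projection which is equivalent to its reparametrizations, and this projection
yields a homomorphism. An intertwining argument completes the proof.

We compare this with the earlier proofs. Phillips \cite{Ph} starts from
Kirchberg's theorems $\OT \otimes A \cong \OT$ and $\OI \otimes A \cong A$
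\cite{KP}. He strengthens the known uniqueness theorems for maps out of Cuntz
algebras, and then uses a continuous absorption argument to pass from homotopy
to asymptotic unitary equivalence. Gabe's more elementary proof \cite{G2} uses
the $\OT$-embedding theorem, the $\OI$-absorption theorem, and the stable
uniqueness theorem of Dadarlat and Eilers \cite{DE}. (See \cite{Sz2} for a
recent strengthening of the last of these.) Bouwen and Gabe \cite{BG} were the
first to avoid Kirchberg's theorems. They classify lifts along a state-kernel
extension, using Voiculescu's theorem, the Elliott--Kucerovsky theorem
\cite{EK}, and the description of $KK$-classes by absorbing representations.
None of these results is used here. We need Cuntz's theorem, Higson's
characterization of $KK$-theory, and the equality of $E$-theory and
$KK$-theory for nuclear algebras. All three are also used in \cite{Ph}, and
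they are stated in Section 1.1. Beyond them we use only textbook material,
which is recalled where it is needed.

Many of the individual ideas are known. The algebra $L(D)$ is a variant of
Yu's localization algebra \cite{Yu}, in the form for which Dadarlat, Willett,
and Wu \cite{DWW} identified the $K$-theory with $KK$-theory. We do not need
their theorem. Izumi and Matui \cite{IM}, building on the classification
theory, identified $K_0$ of the algebra of asymptotically central paths in a
Kirchberg algebra $A$ with $KK(A,A)$. Comparing maps by comparing projections
in a commutant goes back to Connes, and Gabe \cite{G1} combined this device
with Cuntz's theorem to classify $\OT$-stable maps. The appeal to Higson's
theorem follows \cite{Ph}, as does the reparametrization argument, which is
credited there to Kirchberg. Further sources are given with the lemmas. What
appears to be new is the direct proof of (2) and (3), with no embedding or
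absorption theorem, and the observation that together with (1) they give the
whole classification theorem.

The paper has three sections. Section 1 contains the background results and
two convergence arguments for unitary paths. In Section 2 we prove (1), (2),
and (3). In Section 3 we deduce existence and uniqueness of homomorphisms, and
then the classification theorem.

Throughout, tensor products are minimal, and inner products are linear in the
second variable. The Kasparov product of $\eta \in KK(A,B)$ and
$\eta' \in KK(B,C)$ is written $\eta \times \eta'$. Equivalence of projections
means Murray--von Neumann equivalence. A nonzero projection $q$ is {\em
properly infinite} if $q \oplus q$ is equivalent to a subprojection of $q$. A
unital algebra is properly infinite if its identity is, and it then contains a
sequence of isometries with orthogonal ranges. We use the following facts
about a unital purely infinite simple algebra \cite{Cu}. Every nonzero
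hereditary subalgebra contains a nonzero projection. Every nonzero projection
is properly infinite and dominates the range projection of an isometry.

\section{Path algebras and asymptotic unitary equivalence}

The first subsection fixes notation and states the three theorems we quote.
The second shows how to obtain homomorphisms and isomorphisms as limits along
unitary paths. Nothing in this section is essentially new.

\subsection{Preliminaries}

\st{1.1.1 Definition.}
For a $C^*$-algebra $D$, set
\[
D^{\flat} = \Cb([0,\infty), D) / C_0([0,\infty), D).
\]
We write $t \mapsto x_t$ for a representative of $x \in D^{\flat}$, and we
identify $D$ with the constant paths. A {\em reparametrization} is a
homeomorphism $\ld$ of $[0,\infty)$. It defines an automorphism
$x \mapsto x \circ \ld$ of $D^{\flat}$ which fixes $D$. If $D$ is unital, two
homomorphisms $A \to D$ are {\em asymptotically unitarily equivalent} if they
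are unitarily equivalent as maps to $D^{\flat}$.

\medskip

Projections and unitaries in $D^{\flat}$ lift to paths of projections and of
unitaries. (Use functional calculus for large $t$, and extend by a constant.)
We always choose such lifts. If $u_t \ph(a) u_t^* \to \psi(a)$ for all $a$,
then $\Ad(u_0) \circ \ph$ is homotopic to $\psi$. Thus asymptotically
unitarily equivalent homomorphisms have the same $KK$-class.

\st{1.1.2 Theorem.} (Cuntz \cite{Cu}; see \cite{Ro}, Proposition 4.1.4.)
Let $C$ be a $C^*$-algebra which contains a full properly infinite projection.
Then every element of $K_0(C)$ is the class of a full properly infinite
projection in $C$, and two such projections with the same class are
equivalent.

\medskip

Separability is not needed here, since any countable subset of $C$ lies in a
separable subalgebra in which the projections concerned are still full and
properly infinite.

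\st{1.1.3 Theorem.} (Higson \cite{H1}, Theorem 3.7.)
Let $F$ be a split exact, stable, homotopy invariant functor from separable
$C^*$-algebras to abelian groups. Let $A$ be separable, and let $x \in F(A)$.
Then there is a unique natural transformation $KK(A,-) \to F$ which sends
$[\id_A]$ to $x$. The functor $KK(A,-)$ itself satisfies these hypotheses.

\st{1.1.4 Theorem.} (Connes--Higson \cite{CH}; see \cite{Bl}, Section 25.)
There are an additive category $E$, whose objects are the separable
$C^*$-algebras, and an additive functor $KK \to E$, such that
$KK(A,D) \to E(A,D)$ is bijective when $A$ is nuclear. For separable $C$ and
$D$, a homomorphism $\theta : C \to (K \otimes D)^{\flat}$, that is, an
asymptotic morphism, has a class $[\theta] \in E(C,D)$. This class respects
composition with homomorphisms on either side, and it is the usual class if
$\theta(C) \subset K \otimes D$.

\medskip

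For nuclear $A$ we identify $E(A,D)$ with $KK(A,D)$. Suppose that $A$ is also
unital, that $\theta : A \to (K \otimes D)^{\flat}$ is a homomorphism, and
that $y \in (K \otimes D)^{\flat}$ satisfies $y^* y = \theta(1)$. Then
\begin{equation}\label{mvn}
[\,y \theta(-) y^*\,] = [\theta].
\end{equation}
Indeed, the two maps already have the same $KK$-class as homomorphisms to the
separable algebra generated by $\theta(A)$ and $y$.

\subsection{Two convergence arguments}

The first result is essentially Proposition 1.3.7 of \cite{Ph}. We include a
proof, which follows the one there.

\st{1.2.1 Proposition.}
Let $A$ be separable, let $D$ be unital, and let $\theta : A \to D^{\flat}$ be
a homomorphism. Suppose that $a \mapsto \theta(a) \circ \ld$ is unitarily
equivalent to $\theta$ for every reparametrization $\ld$. Then $\theta$ is
unitarily equivalent to a homomorphism with values in $D$.

\pf
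Choose a representative $t \mapsto \theta_t(a)$ of each $\theta(a)$. Let
$F \subset A$ be finite and let $\ep > 0$. Call an interval $[b,c]$ {\em good}
if there is a continuous unitary path $(u_t)_{t \in [b,c]}$ with $u_b = 1$ and
\[
\| u_t \theta_t(a) u_t^* - \theta_b(a) \| < \ep
\qquad (a \in F, \ t \in [b,c]).
\]
We claim that $[b,c]$ is good whenever $b$ is large enough.

If not, there are intervals $[b_n, c_n]$ which are not good, with
$0 < b_n < c_n < b_{n+1}$ and $b_n \to \infty$. Choose a reparametrization
$\ld$ which fixes each $b_n$ and takes $c_n$ so close to $b_n$ that
$\| \theta_{\ld(t)}(a) - \theta_{b_n}(a) \| < \ep/4$ for $a \in F$ and
$t \in [b_n,c_n]$. By hypothesis there is a unitary path $u$ with
$u_t \theta_t(a) u_t^* - \theta_{\ld(t)}(a) \to 0$. For large $n$ we get
\[
\| u_t \theta_t(a) u_t^* - \theta_{b_n}(a) \| < \ep/2
\qquad (a \in F, \ t \in [b_n,c_n]).
\]
Using this at both $t$ and $b_n$, we see that the path $u_{b_n}^* u_t$ makes
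$[b_n,c_n]$ good. This contradiction proves the claim.

Choose finite sets $F_1 \subset F_2 \subset \cdots$ with dense union in $A$.
By the claim, there are $t_1 < t_2 < \cdots$, tending to infinity, such that
$[t_n,t_{n+1}]$ is good for $F_n$ and $2^{-n}$. Let $u^{(n)}$ be the
corresponding path. Set $U_t = 1$ for $t \leq t_1$, and
$U_t = U_{t_n} u^{(n)}_t$ for $t \in [t_n,t_{n+1}]$. On this interval,
\[
\| U_t \theta_t(a) U_t^* - U_{t_n} \theta_{t_n}(a) U_{t_n}^* \| < 2^{-n}
\qquad (a \in F_n).
\]
So $U_t \theta_t(a) U_t^*$ converges for $a \in \bigcup_n F_n$. Thus
$U \theta(a) U^*$ lies in the closed subalgebra $D$ of $D^{\flat}$ for a dense
set of $a$, and hence for all $a$.
\QED

The second result is a continuous form of Elliott's intertwining argument.
Compare Section 2.3 of \cite{Ro}, and see \cite{G2} and \cite{Sz1} for
asymptotic versions.

\st{1.2.2 Proposition.}
Let $A$ and $B$ be separable and unital, and let $\ph : A \to B$ and
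$\psi : B \to A$ be unital homomorphisms. Suppose that $\psi \circ \ph$ and
$\ph \circ \psi$ are asymptotically unitarily equivalent to the identity maps.
Then $\ph$ is asymptotically unitarily equivalent to an isomorphism.

\pf
Choose unitaries $u \in A^{\flat}$ and $u' \in B^{\flat}$ with
$u \psi(\ph(a)) u^* = a$ and $u' \ph(\psi(b)) u'^* = b$. The first equation
shows that $\ph$ is isometric. Set $z = u' \ph(u)^*$. Then
$z^* b z = \ph(u \psi(b) u^*)$, so for $a \in A$ and $b \in B$ we have
\[
\| [z_t, \ph(a)] \| \to 0
\qquad \mbox{and} \qquad
{\rm dist}(z_t^* b z_t, \ph(A)) \to 0 .
\]

Let $(a_j)_{j \geq 0}$ and $(b_j)_{j \geq 0}$ be dense in $A$ and $B$. We
construct a unitary path $U$ in $B$ and finite sets $F_n \subset A$, starting
with $U_0 = 1$ and $F_0 = \emptyset$. Given $U_n$ and $F_n$, choose $T$ such
that $\| [z_t,\ph(a)] \| < 2^{-n-1}$ for $t \geq T$ and $a \in F_n$. Then
choose $T' > T$ and $a_{n,0}, \dots, a_{n,n} \in A$ such that
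\[
\| z_{T'}^* (z_T U_n^* b_j U_n z_T^*) z_{T'} - \ph(a_{n,j}) \| < 2^{-n}
\qquad (j \leq n).
\]
Set $U_{n+s} = U_n z_T^* z_{T + s(T'-T)}$ for $s \in [0,1]$, and
$F_{n+1} = F_n \cup \{ a_n, a_{n,0}, \dots, a_{n,n} \}$. For
$t \in [n,n+1]$, $a \in F_n$, and $j \leq n$, this gives
\[
\| U_t \ph(a) U_t^* - U_n \ph(a) U_n^* \| < 2^{-n}
\quad \mbox{and} \quad
\| U_{n+1} \ph(a_{n,j}) U_{n+1}^* - b_j \| < 2^{-n}.
\]
By the first estimate, $\Phi(a) = \lim_t U_t \ph(a) U_t^*$ exists for a dense
set of $a$, hence for all $a$. It defines an isometric homomorphism. The two
estimates together give $\| \Phi(a_{n,j}) - b_j \| \leq 2^{-n+1}$ for
$n \geq j$. So $\Phi$ is surjective.
\QED

\section{The asymptotic commutant of a representation}

In this section $A$ is a fixed unital Kirchberg algebra. The three subsections
prove statements (1), (2), and (3) of the introduction, in that order. No
$KK$-theory is used.

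\subsection{The algebras $L(D)$ and their $K$-theory}

\st{2.1.1 Notation.}
Fix a pure state $\omega$ of $A$, with GNS triple $(\pi_0, H_0, \Omega)$.
Since $A$ is simple, $\pi_0$ is faithful. Set
\[
H = H_0 \otimes \ell^2, \qquad \pi = \pi_0 \otimes 1, \qquad K = K(H).
\]
Fix isometries $S_1, S_2 \in \pi(A)'$ with orthogonal ranges. By the
Gram--Schmidt process, $H_0$ has an orthonormal basis contained in
$\pi_0(A) \Omega$. So $H$ has an orthonormal basis $\xi_1, \xi_2, \dots$ of
the form
\[
\xi_i = \pi_0(c_i) \Omega \otimes \chi_{l(i)},
\]
where $c_i \in A$ and $(\chi_l)$ is the standard basis of $\ell^2$. Let
$e_{ij} \in K$ be the corresponding matrix units, and set $e = e_{11}$ and
$P_m = e_{11} + \cdots + e_{mm}$.

For any $C^*$-algebra $D$, an operator $T \in B(H)$ acts on $K \otimes D$, and
hence on $(K \otimes D)^{\flat}$, as the multiplier $T \otimes 1$. We denote
this multiplier by $T$.

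\st{2.1.2 Definition.}
For a $C^*$-algebra $D$, set
\[
L(D) = \{ x \in (K \otimes D)^{\flat} :
  \pi(a) x = x \pi(a) \mbox{ for all } a \in A \}.
\]
If $\gm : D \to D'$ is completely positive, we also write $\gm$ for the map
$(K \otimes D)^{\flat} \to (K \otimes D')^{\flat}$ obtained by applying
$\id_K \otimes \gm$ pointwise. It is a $B(H)$-bimodule map, so it sends $L(D)$
to $L(D')$. In particular, $L$ is a functor.

\medskip

In the next proposition, homotopy invariance could be deduced from the other
two properties by a theorem of Higson \cite{H2}. We prove it directly. The
idea of moving an index around the circle is Kasparov's \cite{K2}. We use the
external product $K_1(C) \times K_0(C') \to K_1(C \otimes C')$, which is
natural and compatible with index maps (\cite{HR}, Section 4.7).

\st{2.1.3 Proposition.}
The functor $D \mapsto K_0(L(D))$ is split exact, stable, and homotopy
invariant.

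\pf
Let $0 \to J \to D \stackrel{\gm}{\to} Q \to 0$ be exact, with a completely
positive section $\sigma$. Then
\begin{equation}\label{exact}
0 \longrightarrow L(J) \longrightarrow L(D) \longrightarrow L(Q)
\longrightarrow 0
\end{equation}
is exact. Indeed, the first map is isometric, and $\sigma$ is a right inverse
for the second. If $x \in L(D)$ and $\gm(x) = 0$, then $x$ is represented by
the path $x_t - (\id_K \otimes \sigma\gm)(x_t)$, which lies in $K \otimes J$.
If $\sigma$ is a homomorphism then (\ref{exact}) splits, so the functor is
split exact.

Let $K' = K(\ell^2)$, and let $\iota : D \to K' \otimes D$ be the corner
embedding given by the projection onto ${\mathbb C} \chi_1$. Choose a unitary
$U : H \otimes \ell^2 \to H$ which intertwines $\pi \otimes 1$ and $\pi$. It
identifies $L(K' \otimes D)$ with $L(D)$. Under this identification, $\iota$
is conjugation by the isometry $\xi \mapsto U(\xi \otimes \chi_1)$. This
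isometry commutes with $\pi(A)$, so it is a multiplier of $L(D)$, and
conjugation by it is the identity on $K_0(L(D))$. This proves stability.

For nuclear $C$, the formula $\kappa(c \otimes x)_t = c \otimes x_t$ defines a
homomorphism $\kappa : C \otimes L(D) \to L(C \otimes D)$, natural in $C$. The
Toeplitz extension $0 \to K' \to {\mathcal T} \to C(S^1) \to 0$ has a
completely positive section. By (\ref{exact}), the maps $\kappa$ therefore
give a commutative diagram with exact rows:
\[
\begin{array}{ccccccccc}
0 & \to & K' \otimes L(D) & \to & {\mathcal T} \otimes L(D) & \to &
  C(S^1) \otimes L(D) & \to & 0 \\
 & & \downarrow & & \downarrow & & \downarrow & & \\
0 & \to & L(K' \otimes D) & \to & L({\mathcal T} \otimes D) & \to &
  L(C(S^1) \otimes D) & \to & 0.
\end{array}
\]
Let $b \in K_1(C(S^1))$ be the generator of index $1$, and let $\partial$ be
the index map of the lower row. By naturality,
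$\partial \kappa_*(b \otimes y) = \iota_*(y)$ for $y \in K_0(L(D))$. Since
$\iota_*$ is injective, so is $y \mapsto \kappa_*(b \otimes y)$.

Now write $ID = C([0,1],D)$. Choose a continuous function $g : S^1 \to [0,1]$
which is $0$ on an open arc $I_0$ and $1$ on an open arc $I_1$. Composition
with $g$ is a homomorphism $\gm_g : ID \to C(S^1) \otimes D$. Since $C(S^1)$
acts centrally on $L(C(S^1) \otimes D)$, we get a homomorphism
\[
\mu : C(S^1) \otimes L(ID) \to L(C(S^1) \otimes D), \qquad
\mu(f \otimes x) = f \, \gm_g(x).
\]
On $C_0(I_j) \otimes L(ID)$ it agrees with $\kappa \circ (\id \otimes \ev_j)$.
The class $b$ comes from $K_1(C_0(I_0))$, and also from $K_1(C_0(I_1))$. Hence
for $x \in K_0(L(ID))$ we have
\[
\kappa_*(b \otimes (\ev_0)_* x) = \mu_*(b \otimes x)
 = \kappa_*(b \otimes (\ev_1)_* x).
\]
Therefore $(\ev_0)_* x = (\ev_1)_* x$.
\QED

\subsection{Dominant projections}

In this subsection we show that Cuntz's theorem applies to $L(D)$. Elements of
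$L(D)$ will be recognized by the following standard computation.

\st{2.2.1 Lemma.}
Let $\sigma : A \to M(K \otimes D)$ be a homomorphism. Suppose that
$w \in (K \otimes D)^{\flat}$ satisfies $w^* \pi(a) w = w^* w \, \sigma(a)$
for all $a \in A$. Then $\pi(a) w = w \sigma(a)$ for all $a \in A$.

\pf
Taking adjoints shows that $w^* w$ commutes with $\sigma(A)$. Expand
$(\pi(a) w - w \sigma(a))^* (\pi(a) w - w \sigma(a))$. Each of the four terms
is $w^* w \, \sigma(a^* a)$, and two of them carry a minus sign.
\QED

The next lemma is a continuous version of the familiar dilation of nuclear
maps (compare \cite{K1}). Nuclearity lets us dilate all completely positive
maps on $A$ using the same finitely many vectors of $H$ at each time. Proper
infiniteness lets us move the multiplicity into $D$. As a result, the element
$h$ does not depend on the map $\rho$.

\st{2.2.2 Lemma.}
There is a continuous path $t \mapsto h_t$ in the convex hull of
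$\{ P_1, P_2, \dots \}$, affine on each interval $[n,n+1]$, with the following
properties.

(1) $\| [h_t, \pi(a)] \| \to 0$ for all $a \in A$. Thus for unital
$D \neq 0$ the path $h_t \otimes 1$ defines a positive element $h \in L(D)$ of
norm $1$.

(2) Let $D$ be unital and properly infinite, and let
$\rho : A \to \Cb([0,\infty), K \otimes D)$ be completely positive. Then there
is $w \in (K \otimes D)^{\flat}$ such that, in $(K \otimes D)^{\flat}$,
\[
h w = w \qquad \mbox{and} \qquad w^* \pi(a) w = \rho(a) \quad (a \in A).
\]

\pf
Since $A$ is nuclear, there are completely positive maps
$\af_n : A \to M_{N(n)}$ and $\gm_n : M_{N(n)} \to A$, for $n \geq 0$, with
$\gm_n(\af_n(a)) \to a$ for all $a$.

We may take each $\af_n$ to have the form
$a \mapsto [\langle \zeta_i, \pi(a) \zeta_j \rangle]_{i,j}$ with
$\zeta_i \in H$. To see this, let $\af : A \to M_N$ be completely positive.
Then $[a_{ij}] \mapsto \sum_{i,j} \af(a_{ij})_{ij}$ is a positive functional
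on $M_N(A)$. This algebra acts faithfully on $H_0^N$, so by the Hahn--Banach
theorem the functional is a weak$^*$ limit of finite sums of positive vector
functionals. Each such sum is given by a single vector
$(\zeta_1, \dots, \zeta_N) \in H^N$. So $\af$ is a pointwise limit of maps of
the required form. We approximate $\af_n$ well enough on the $n$-th of an
increasing sequence of finite sets which contain $1$ and have dense union. The
maps $\gm_n \circ \af_n$ then stay uniformly bounded, and still converge
pointwise to $\id_A$.

Since $\pi$ is equivalent to an infinite multiple of itself, we can now choose
vectors $\zeta^n_{ki} \in H$, for $n \geq 0$ and $1 \leq k,i \leq N(n)$, such
that
\begin{equation}\label{vectors}
\langle \zeta^n_{ki}, \pi(a) \zeta^m_{lj} \rangle
 = \delta_{nm} \delta_{kl} \, \af_n(a)_{ij}.
\end{equation}
Let $Q_n$ be the finite rank projection onto the span of the $\zeta^m_{ki}$
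with $m \leq n+1$. The convex hull of the $P_m$ contains an approximate
identity $(h_n)_{n \geq 0}$ for $K$ with $\| [h_n,\pi(a)] \| \to 0$ for all
$a$ \cite{Ar}. Passing to a subsequence, we may assume that
$\| (1 - h_n) Q_n \| \to 0$. Define $h_t$ by linear interpolation. Then (1)
holds.

Now let $D$ and $\rho$ be given, and write $\rho_t(a) = \rho(a)(t)$. Choose
isometries $r_1, r_2, \ldots \in D$ with orthogonal ranges. For $\zeta \in H$
and a finite matrix $x = \sum e_{ij} \otimes x_{ij}$ over $D$, set
\[
R_{\zeta}(x) = \sum_{i,j} |\zeta\rangle\langle\xi_j| \otimes r_i x_{ij}
 \in K \otimes D ,
\]
where $|\zeta\rangle\langle\xi_j|$ is the operator
$\xi \mapsto \langle \xi_j, \xi \rangle \zeta$. Multiplying out gives
\begin{equation}\label{R}
R_{\zeta}(x)^* \pi(a) R_{\zeta'}(y)
 = \langle \zeta, \pi(a) \zeta' \rangle \, x^* y .
\end{equation}
In particular $\| R_{\zeta}(x) \| = \| \zeta \| \, \| x \|$. So $R_{\zeta}$
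extends to $K \otimes D$, and (\ref{R}) remains valid.

Let $E_{ij}$ denote the matrix units of $M_{N(n)}$. The matrix
$[\rho_t(\gm_n(E_{ij}))]_{i,j}$ over $K \otimes D$ is positive. Let
$[d^n_{ki}(t)]_{k,i}$ be its square root, which is continuous in $t$, and set
\[
w^n_t = \sum_{k,i} R_{\zeta^n_{ki}} (d^n_{ki}(t)).
\]
By (\ref{vectors}) and (\ref{R}),
\[
(w^n_t)^* \pi(a) w^m_t
 = \delta_{nm} \sum_{i,j,k} \af_n(a)_{ij} \, d^n_{ki}(t)^* d^n_{kj}(t)
 = \delta_{nm} \, \rho_t(\gm_n(\af_n(a))).
\]
For $t = n + s$ with $s \in [0,1]$, define
$w_t = (1-s)^{1/2} w^n_t + s^{1/2} w^{n+1}_t$. This is a continuous path, and
\[
w_t^* \pi(a) w_t =
 \rho_t \big( (1-s) \gm_n(\af_n(a)) + s \gm_{n+1}(\af_{n+1}(a)) \big).
\]
Taking $a = 1$ shows that $w$ is bounded. Since $\sup_t \| \rho_t \|$ is
finite, we get $w_t^* \pi(a) w_t - \rho_t(a) \to 0$. Finally, for
$t \in [n,n+1]$ we have $Q_n w_t = Q_{n+1} w_t = w_t$. Hence
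$(1 - h_t) w_t \to 0$.
\QED

We fix this path $h$ for the rest of the paper.

\st{2.2.3 Definition.}
A positive contraction $g \in L(D)$ is {\em dominant} if every positive
element of $L(D)$ has the form $w^* w$ with $w \in L(D)$ and $g w = w$.

\st{2.2.4 Proposition.}
Let $D$ be unital and properly infinite. Then:

(1) The element $h$ is dominant.

(2) Let $q \in L(D)$ be a projection, and suppose that some $z \in L(D)$
satisfies $z^* z = h$ and $q z = z$. Then $q$ is dominant, full, and properly
infinite.

(3) A projection as in (2) exists.

\pf
(1) Let $x \in L(D)$ be positive, and let $t \mapsto y_t$ represent $x^{1/2}$.
Apply Lemma 2.2.2 to $\rho_t(a) = y_t^* \pi(a) y_t$. We get $w$ with
$h w = w$ and $w^* \pi(a) w = x \pi(a)$. So $w^* w = x$, and $w \in L(D)$ by
Lemma 2.2.1.

(2) If $x = w^* w$ with $h w = w$, then $x = (zw)^* (zw)$ and $q z w = z w$.
So $q$ is dominant. In particular every positive element of $L(D)$ has the
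form $w^* q w$, so $q$ is full and nonzero. Applying dominance to the
projection $S_1 q S_1^* + S_2 q S_2^*$, which is equivalent to $q \oplus q$,
shows that $q$ is properly infinite.

(3) We use the scaling element construction of Blackadar and Cuntz \cite{BC}.
By (1) there is $w \in L(D)$ with $w^* w = S_1 h S_1^* + S_2 h S_2^*$ and
$h w = w$. The elements $z_i = w S_i$ of $L(D)$ satisfy
\[
z_i^* z_j = \delta_{ij} h \qquad \mbox{and} \qquad (1-h)^{1/2} z_i = 0 .
\]
Therefore $V = z_1 + (1-h)^{1/2}$ is an isometry in the unitization of $L(D)$,
with scalar part $1$, and $V^* z_2 = 0$. Take $q = 1 - V V^*$ and $z = z_2$.
\QED

\subsection{The projection associated with a homomorphism}

\st{2.3.1 Definition.}
Apply Lemma 2.2.2 with $D = A$ and $\rho_t(a) = e \otimes a$, and then apply
Lemma 2.2.1 with $\sigma(a) = e \otimes a$. We obtain
$v \in (K \otimes A)^{\flat}$ such that
\begin{equation}\label{v}
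v^* v = e \otimes 1 \qquad \mbox{and} \qquad
\pi(a) v = v (e \otimes a) \quad (a \in A).
\end{equation}
Fix such a $v$, and set $p = v v^*$. Since
$\pi(a) p = v (e \otimes a) v^* = p \pi(a)$, this is a projection in $L(A)$.
The projection associated with a homomorphism $\ph : A \to D$ is
$\ph(p) \in L(D)$.

\medskip

We want to apply Proposition 2.2.4 (2) to $\ph(p)$. For this we need a
continuous form of excision \cite{AAP}. The use of excision by isometries to
compress $A$ onto a given map is due to Kirchberg; see Section 1 of \cite{KP}.

\st{2.3.2 Lemma.}
There is a continuous path $t \mapsto s_t$ of isometries in $A$ such that
$s_t^* a s_t \to \omega(a) 1$ for all $a \in A$.

\pf
Let $N = \{ a \in A : \omega(a^* a) = 0 \}$. Since $\omega$ is pure, Kadison's
transitivity theorem gives $\ker \omega = N + N^*$ (\cite{Pe}, 3.13.6). Let
$(a_j)$ be dense in the unit ball of $N$, and set
$k = \sum_j 2^{-j} a_j^* a_j$. Then $\omega(k) = 0$, so $0$ is in the spectrum
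of $k$.

There are nonzero mutually orthogonal projections $q_0, q_1, \ldots \in A$
with $\| k q_n \| \to 0$. If $0$ is isolated in the spectrum, take them under
the spectral projection at $0$, which is properly infinite. Otherwise, choose
continuous functions $f_n \geq 0$ with $f_n(k) \neq 0$ whose supports are
disjoint and tend to $0$. Then take $q_n$ in the hereditary subalgebra
generated by $f_n(k)$.

Choose isometries $s_n$ with $s_n s_n^* \leq q_n$, and set
\[
s_t = (n+1-t)^{1/2} s_n + (t-n)^{1/2} s_{n+1} \qquad (t \in [n,n+1]).
\]
These are isometries, and $k s = 0$ in $A^{\flat}$. Hence $a_j s = 0$ for all
$j$, so $N s = 0$. Therefore $s^* (a - \omega(a) 1) s = 0$ for all $a$.
\QED

\st{2.3.3 Proposition.}
Let $D \neq 0$ be unital, and let $\ph : A \to D$ be a unital homomorphism.
Then $\ph(p)$ is full and properly infinite in $L(D)$.

\pf
It suffices to find $z \in L(A)$ with $z^* z = h$ and $p z = z$. Indeed, $D$
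is properly infinite and $\ph(h) = h$, so Proposition 2.2.4 (2) then applies
to $\ph(p)$ and $\ph(z)$.

Choose isometries $r_1, r_2, \ldots \in A$ with orthogonal ranges. With $c_i$
and $l(i)$ as in Notation 2.1.1, and $s_t$ as in Lemma 2.3.2, set
$b_i(t) = c_i s_t r_{l(i)}$. Then
\[
\lim_{t \to \infty} b_i(t)^* a \, b_j(t)
 = \omega(c_i^* a c_j) \, \delta_{l(i), l(j)} \, 1
 = \langle \xi_i, \pi(a) \xi_j \rangle \, 1 .
\]
So for each $m$ the row $Y_m(t) = \sum_{i \leq m} e_{1i} \otimes b_i(t)$
satisfies
\begin{equation}\label{row}
\lim_{t \to \infty}
 \| Y_m(t)^* (e \otimes a) Y_m(t) - P_m \pi(a) P_m \otimes 1 \| = 0 .
\end{equation}

Choose finite sets $1 \in F_0 \subset F_1 \subset \cdots$ with dense union in
$A$. Choose $m(n)$ such that $P_{m(n)} h_t = h_t$ for $t \in [n,n+1]$. Choose
$T_n \geq 0$ such that the norm in (\ref{row}) is less than $2^{-n}$ when
$m = m(n)$, $a \in F_n$, and $t \geq T_n$. Let $f$ be a continuous function on
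$[0,\infty)$ with $f \geq T_n$ on $[n,n+1]$, and set
\[
y_t = Y_{m(n)}(f(t)) \, h_t^{1/2} \qquad (t \in [n,n+1]).
\]
Increasing $m(n)$ does not change this product, so the definitions agree at
the integers and $y$ is continuous. For $t \in [n,n+1]$ and $a \in F_n$ we
have
\[
\| y_t^* (e \otimes a) y_t - h_t^{1/2} \pi(a) h_t^{1/2} \otimes 1 \|
 < 2^{-n}.
\]
Hence $y$ is bounded, and $y^* (e \otimes a) y = h \pi(a)$ in
$(K \otimes A)^{\flat}$ for all $a \in A$.

Set $z = v y$. Then $p z = z$, and $z^* \pi(a) z = h \pi(a)$ by (\ref{v}). So
$z^* z = h$, and $z \in L(A)$ by Lemma 2.2.1.
\QED

\section{$KK$-theory and classification}

We now obtain the main results. In the first subsection we classify unital
homomorphisms by their $KK$-classes. In the second we prove the classification
theorem in its unital, stable, and $K$-theoretic forms.

\subsection{Homomorphisms and their $KK$-classes}

We keep the unital Kirchberg algebra $A$ and the notation of Section 2.

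\st{3.1.1 Lemma.}
For separable $D$ there is a map $\tau : KK(A,D) \to K_0(L(D))$ with the
following properties.

(1) $\tau([\ph]) = [\ph(p)]$ for every homomorphism $\ph : A \to D$.

(2) If $q \in L(D)$ is a projection with $[q] = \tau(\eta)$, then
$[q \circ \ld] = [q]$ for every reparametrization $\ld$.

(3) For $q$ and $\eta$ as in (2), the homomorphism $a \mapsto \pi(a) q$ from
$A$ to $(K \otimes D)^{\flat}$ has class $\eta$.

\pf
By Proposition 2.1.3 and Theorem 1.1.3, there is a unique natural
transformation $\tau : KK(A,-) \to K_0(L(-))$ with $\tau([\id_A]) = [p]$.
Part (1) is naturality.

For (2), note that $x \mapsto x \circ \ld$ is an automorphism of $L(D)$ which
is natural in $D$. Let $\ld_*$ be the induced map on $K_0$. Both $v$ and
$v \circ \ld$ satisfy (\ref{v}). So $(v \circ \ld) v^*$ lies in $L(A)$, and it
implements an equivalence of $p$ with $p \circ \ld$. Thus $\ld_* \circ \tau$
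also sends $[\id_A]$ to $[p]$. By uniqueness, $\ld_* \circ \tau = \tau$.

For (3), we construct a left inverse of $\tau$. For a separable subalgebra
$C \subset L(D)$, nuclearity of $A$ gives a homomorphism
\[
\mu_C : A \otimes C \to (K \otimes D)^{\flat}, \qquad
\mu_C(a \otimes x) = \pi(a) x .
\]
An element $x$ of $K_0(C) = KK({\mathbb C}, C)$ gives a class
$[\id_A] \otimes x \in KK(A, A \otimes C)$. Using Theorem 1.1.4, set
\[
\bt(x) = ([\id_A] \otimes x) \times [\mu_C] \in E(A,D) = KK(A,D).
\]
This is compatible with enlarging $C$. Since $K_0(L(D))$ is the direct limit
of the groups $K_0(C)$, we get a homomorphism $\bt : K_0(L(D)) \to KK(A,D)$.
It is natural, because
$\gm \circ \mu_C = \mu_{\gm(C)} \circ (\id_A \otimes \gm)$ for every
homomorphism $\gm : D \to D'$.

For a projection $q \in L(D)$, the element $\bt([q])$ is the class of
$a \mapsto \pi(a) q$. Since $\pi(a) p = v (e \otimes a) v^*$, equation
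(\ref{mvn}) gives $\bt([p]) = [\id_A]$. So $\bt \circ \tau$ is a natural
transformation from $KK(A,-)$ to itself which fixes $[\id_A]$. It is the
identity by Theorem 1.1.3, and (3) follows.
\QED

\st{3.1.2 Theorem.}
Let $A$ be a unital Kirchberg algebra, let $D \neq 0$ be separable and unital,
and let $\ph, \psi : A \to D$ be unital homomorphisms with $[\ph] = [\psi]$ in
$KK(A,D)$. Then $\ph$ and $\psi$ are asymptotically unitarily equivalent.

\pf
The projections $\ph(p)$ and $\psi(p)$ are full and properly infinite by
Proposition 2.3.3. They have the same class in $K_0(L(D))$ by Lemma 3.1.1 (1).
So Theorem 1.1.2 gives $z \in L(D)$ with $z^* z = \ph(p)$ and
$z z^* = \psi(p)$. Then $u = \psi(v)^* z \, \ph(v)$ is a unitary in the corner
$(e \otimes 1) (K \otimes D)^{\flat} (e \otimes 1) \cong D^{\flat}$. By
(\ref{v}),
\[
u (e \otimes \ph(a)) = \psi(v)^* z \, \pi(a) \ph(v)
 = \psi(v)^* \pi(a) z \, \ph(v) = (e \otimes \psi(a)) u
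\]
for all $a \in A$.
\QED

\st{3.1.3 Theorem.}
Let $A$ be a unital Kirchberg algebra, and let $D$ be separable, unital, and
properly infinite. Let $\eta \in KK(A,D)$ satisfy $[1_A] \times \eta = [1_D]$.
Then there is a unital homomorphism $\ph : A \to D$ with $[\ph] = \eta$.

\pf
By Proposition 2.2.4 and Theorem 1.1.2, there is a full properly infinite
projection $q \in L(D)$ with $[q] = \tau(\eta)$. Lift it to a path of
projections $q_t \in K \otimes D$. As for any continuous path of projections,
there is a continuous path $y_t \in K \otimes D$ with $y_t^* y_t = q_0$ and
$y_t y_t^* = q_t$. Set $D_0 = q_0 (K \otimes D) q_0$. Since $q$ commutes with
$\pi(A)$, the formula
\[
\theta(a) = y^* \pi(a) y
\]
defines a unital homomorphism from $A$ to
$D_0^{\flat} = q_0 (K \otimes D)^{\flat} q_0$. We have
$y \theta(a) y^* = \pi(a) q$, so $[\theta] = \eta$ by (\ref{mvn}) and Lemma
3.1.1 (3).

Let $\ld$ be a reparametrization. The projection $q \circ \ld$ is full and
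properly infinite, being the image of $q$ under an automorphism of $L(D)$. By
Lemma 3.1.1 (2) and Theorem 1.1.2, there is $z \in L(D)$ with $z^* z = q$ and
$z z^* = q \circ \ld$. Then $u = (y \circ \ld)^* z y$ is a unitary in
$D_0^{\flat}$, and
\[
u \theta(a) u^* = (y \circ \ld)^* z \pi(a) z^* (y \circ \ld)
 = \theta(a) \circ \ld .
\]
Proposition 1.2.1 now shows that $\theta$ is unitarily equivalent to a unital
homomorphism $\ph_0 : A \to D_0$. As a map to $K \otimes D$, it has class
$\eta$ by (\ref{mvn}).

It remains to move $q_0$ to $e \otimes 1$. We have
$[q_0] = [\ph_0(1)] = [1_A] \times \eta = [1_D]$. The projection $q_0$ is
full. Otherwise all the $q_t$ would lie in $K \otimes J$ for a proper ideal
$J$ of $D$, and the map $L(D) \to L(D/J)$ would annihilate the full projection
$q$ but not $h$. Also $q_0 = \ph_0(1)$ is properly infinite, because $1_A$ is.
By Theorem 1.1.2, $q_0$ is equivalent to $e \otimes 1$. Conjugating $\ph_0$ by
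a partial isometry which implements this equivalence gives the required map
$\ph : A \to e \otimes D \cong D$.
\QED

\subsection{The classification theorem}

\st{3.2.1 Theorem.}
Let $A$ and $B$ be unital Kirchberg algebras. Every invertible
$\eta \in KK(A,B)$ with $[1_A] \times \eta = [1_B]$ is the class of an
isomorphism $A \to B$.

\pf
Theorem 3.1.3 gives unital homomorphisms $\ph : A \to B$ and $\psi : B \to A$
with classes $\eta$ and $\eta^{-1}$. By Theorem 3.1.2, both composites are
asymptotically unitarily equivalent to the identity maps. By Proposition
1.2.2, $\ph$ is asymptotically unitarily equivalent to an isomorphism, which
therefore has class $\eta$.
\QED

To pass to the stable case we use Lemma 2.5 of Brown \cite{Br}: if $f$ is a
full projection in a unital $C^*$-algebra $B$, then there is an isometry
$V \in M(K \otimes B)$ with $V V^* = 1 \otimes f$.

\st{3.2.2 Corollary.}
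Let $A$ and $B$ be unital Kirchberg algebras. Every invertible
$\eta \in KK(A,B)$ is the class of an isomorphism
$K \otimes A \to K \otimes B$.

\pf
By Theorem 1.1.2 there is a nonzero projection $f \in B$ with
$[f] = [1_A] \times \eta$. The corner $f B f$ is a unital Kirchberg algebra.
Let $j : f B f \to B$ be the inclusion, and let $V$ be as above. Then
$\nu(x) = V^* x V$ defines an isomorphism
$\nu : K \otimes f B f \to K \otimes B$ whose class is $[j]$. In particular,
$[j]$ is invertible. The invertible element $\eta \times [j]^{-1}$ carries
$[1_A]$ to the class of the identity of $f B f$. By Theorem 3.2.1, it is the
class of an isomorphism $\ph : A \to f B f$. Then
$\nu \circ (\id_K \otimes \ph)$ is an isomorphism with class $\eta$.
\QED

Recall that a separable $C^*$-algebra $A$ satisfies the {\em Universal
Coefficient Theorem} \cite{RS} if, for every separable $D$, the natural
sequence
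\[
0 \to {\rm Ext}(K_*(A), K_{*+1}(D)) \to KK(A,D) \to
 {\rm Hom}(K_*(A), K_*(D)) \to 0
\]
is defined and exact. Recall also that a nonunital Kirchberg algebra is stable
\cite{Zh}. By \cite{Br}, it is then the stabilization of any of its nonzero
unital corners.

\st{3.2.3 Theorem.}
Let $A$ and $B$ be Kirchberg algebras satisfying the Universal Coefficient
Theorem, and let $\af : K_*(A) \to K_*(B)$ be a graded isomorphism. Suppose
either that both algebras are nonunital, or that both are unital and
$\af([1_A]) = [1_B]$. Then $\af$ is induced by an isomorphism $A \to B$.

\pf
Choose $\eta \in KK(A,B)$ which induces $\af$. As in Section 7 of \cite{RS},
naturality and the Five Lemma show that multiplication by $\eta$ is a
bijection $KK(B,D) \to KK(A,D)$ for every separable $D$. So $\eta$ is
invertible. Apply Theorem 3.2.1 in the unital case, and Corollary 3.2.2 in the
nonunital case.
\QED

\st{3.2.4 Remark.}
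As in \cite{BG}, the tensor product theorems from which \cite{Ph} starts now
come out as consequences. Let $A$ be separable, unital, nuclear, and simple.
Then $\OT \otimes A$ and $\OI \otimes A$ are Kirchberg algebras (\cite{Ro},
Section 4.1). The algebra $\OT$ is $KK$-equivalent to $0$, and the unital map
${\mathbb C} \to \OI$ is a $KK$-equivalence (\cite{Cu}, \cite{RS}). So Theorem
3.2.1 gives $\OT \otimes A \cong \OT$, and it gives $\OI \otimes A \cong A$
when $A$ is purely infinite.

\end{document}
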